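\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Strauss conjecture with critical damping by comparison]
{The Strauss conjecture with critical damping\\ via a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three spatial dimensions, damping with coefficient $a/(1+|x|)$,
$0<a\le 1$, is expected to move the critical power for the semilinear
wave equation from the Strauss exponent $p_c(3)$ to $p_c(3+a)$.
Adamson, Metcalfe, and Wang recently proved a global existence theorem
that reaches this threshold when $a\le\frac17$.  We give a short,
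elementary proof of their theorem.  Because the damping coefficient is
superharmonic, the linear equation obeys a comparison principle, and it
suffices to write down one radial supersolution.  The argument applies
to nonradial data, to every $a>0$, and to every $p>\max(p_c(3+a),2)$.
\end{abstract}

\maketitle

\section{Introduction}
The Strauss conjecture, now a theorem, says that the threshold for
small data global existence for
\[\Box w=|w|^p,\qquad \Box=\partial_t^2-\Delta,\qquad (t,x)\in\R_+\times\R^n,\]
is the positive root $p_c(n)$ of
\[(n-1)p^2-(n+1)p-2=0.\]
The three dimensional case, where $p_c(3)=1+\sqrt2$, is due to John
\cite{John}.  For existence in general dimensions, see \cite{GLS}.

Our subject is the damped problem
\begin{equation}\label{main_equation}
\begin{cases}
\Box w+\frac{a}{1+|x|}\partial_t w=F_p(w),\quad (t,x)\in\R_+\times\R^3,\\
w(0,\cdot)=\varepsilon w_{(0)},\quad
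\partial_tw(0,\cdot)=\varepsilon w_{(1)},
\end{cases}
\end{equation}
where $a>0$ and the nonlinearity obeys
\begin{equation}\label{Fp}
|F_p^{(j)}(w)|\lesssim |w|^{p-j},\qquad j=0,1,2,\quad |w|\ll1.
\end{equation}

The damping decays at the scale invariant rate, so its size affects the
critical power.  Blow up results for such coefficients reach the
Fujita-type exponent $2$ for large $a$ \cite{Li} and the shifted
Strauss exponent $p_c(3+a)$ for small $a$ \cite{IS}, \cite{LLTW}.  The
two exponents agree at $a=1$.  On the existence side, Sobajima
\cite{Sobajima} treated $a>1$ and $1+\frac{4}{1+\min(3,a)}<p<3$ for the
coefficient $a/|x|$ in exterior domains.  Georgiev, Kubo, and Wakasa
\cite{GKW} and Kato and Kubo \cite{KK} obtained the shifted exponent
for radial solutions of a modified equation, in which an added
potential makes the radial operator factor.

For \eqref{main_equation} itself, Adamson, Metcalfe, and Wang
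\cite[Theorem 1.1]{AMW} proved small data global existence when
\begin{equation}\label{AMWrange}
\max\Bigl(p_c(3+a),\frac73\Bigr)<p<1+\frac4{2+a}.
\end{equation}
Their statement is phrased for the product of $w$ with a fixed smooth
positive function of $x$, which is an equivalent formulation.  It is
therefore contained in the following.

\begin{theorem}\label{main_thm}
Let $a>0$ and $p>\max(p_c(3+a),2)$, assume \eqref{Fp}, and let
$w_{(0)},w_{(1)}\in C_c^\infty(\R^3)$.  For all sufficiently small
$\varepsilon>0$, the problem \eqref{main_equation} has a global
solution $w\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$, and
\begin{equation}\label{decay}
|w(t,x)|\lesssim \varepsilon\,(1+t)^{-\gamma}\bigl(1+|t-|x||\bigr)^{-\kappa},
\qquad \gamma=1+\frac a2,\quad \kappa=\frac2{p-1}-\gamma .
\end{equation}
\end{theorem}

In particular, we obtain the range conjectured in \cite{AMW}, where it
was established for $a\le\frac17$.

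\begin{corollary}
If $0<a\le1$, then the conclusion of Theorem \ref{main_thm} holds for
every $p>p_c(3+a)$.
\end{corollary}

The proof in \cite{AMW} combines $r^p$- and ghost-weighted local energy
estimates, Hardy inequalities with explicit constants, commutation with
vector fields, and the space-time Klainerman--Sobolev estimates of
\cite{AMW2}.  We replace these with two sign computations for the
operator $P=\Box+\frac{a}{1+|x|}\partial_t$.  Section \ref{sec_pos}
shows that the forward solution operator of $P$ preserves positivity,
the reason being that $\frac{a}{1+|x|}$ is superharmonic.  Section
\ref{sec_super} exhibits an explicit $B\ge0$ with $PB\gtrsim B^p$.  The
Picard iterates are then dominated by a small multiple of $B$.  Unlike
an energy method, this argument is tied to the dimension and to the
sign condition on the coefficient.

Several of the ingredients are classical.  Iterating in a weighted
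supremum norm, with positivity reducing matters to radial functions, is
John's method \cite{John}.  The scale invariant decay rate $2/(p-1)$
appears in \cite{Asakura} and \cite{Pecher}, and self-similar solutions
for the coefficient $a/|x|$ were used to prove blow up in \cite{IS}.
Supersolutions were used for the undamped equation in \cite{Kumlin}.
For constant damping in three dimensions, a maximum principle and a
method of upper and lower solutions are given in \cite{MOR}.  Finally,
Lemma \ref{lem_KS} is an instance of the Kirchhoff--Sobolev formula
\cite{Sobolev}, \cite{KR}.  What we add is the observation that the
error kernel in this formula is nonnegative for superharmonic damping,
together with the choice of $B$.

\subsection{Notation}
We write $r=|x|$, $\la y\ra=1+|y|$, and $\partial=(\partial_t,\nabla)$.
Functions are real valued.  Constants may depend on $a$, $p$, $F_p$,
$w_{(0)}$, and $w_{(1)}$, but never on $\varepsilon$.

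If $f$ is smooth on $[0,\infty)$, then $f(|x|)$ is locally Lipschitz
and its second derivatives are $O(1/r)$ near the origin.  Hence it lies
in $H^2_{\rm loc}(\R^3)$, and its weak derivatives of order at most two
can be computed on $\{r>0\}$.  We use this without further comment.

\section{Positivity of the solution operator}\label{sec_pos}
In this section $V=V(x)\ge0$ is any bounded Lipschitz function on
$\R^3$.  We need only the basic linear theory, which follows from
Duhamel's formula and the energy identity.  If
$G\in L^1_{\rm loc}(\R;L^2)$ vanishes for $t\le t_0$, then
\[(\Box+V\partial_t)w=G,\qquad w=0\ \text{ for } t\le t_0,\]
has a unique solution $w=EG\in C(\R;H^1)\cap C^1(\R;L^2)$, and
\begin{equation}\label{energy}
\|\partial w(t,\cdot)\|_{L^2}\le\int_{t_0}^t\|G(\tau,\cdot)\|_{L^2}\,d\tau .
\end{equation}
By the \emph{smooth case} we mean that $G\in C_c^\infty(\R^{1+3})$ and
that $V$ is smooth with all derivatives bounded.  In that case $w$ is
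smooth, and its support meets each half space $\{t\le T\}$ in a compact
set.

We begin with a representation formula on the backward light cone.  Fix
$(t,x)$.  For $z\in\R^3\setminus\{0\}$ write $s=|z|$ and $\omega=z/s$,
and let $[f](z)=f(t-s,x+z)$.  Set
\[m(z)=\frac12\int_0^1V(x+\lambda z)\,d\lambda,\qquad
A(z)=s\,m(z)=\frac12\int_0^sV(x+\lambda\omega)\,d\lambda,\qquad
\sigma(z)=\frac{e^{-A(z)}}{s}.\]

\begin{lemma}\label{lem_KS}
In the smooth case, $w=EG$ satisfies
\begin{equation}\label{KS}
4\pi w(t,x)=\int_{\R^3}\sigma\,[G]\,dz+\int_{\R^3}K\,[w]\,dz,
\qquad K=e^{-A}\Bigl(\frac{|\nabla A|^2}{s}-\Delta m\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
All computations take place on $\{z\ne0\}$, where
$\Delta(f/s)=s^{-1}(\Delta f-\frac2s\partial_sf)$.  Taking $f=e^{-A}$
and then $f=A$, we find
\[\Delta\sigma
=\frac{e^{-A}}{s}\Bigl(|\nabla A|^2-\Delta A+\frac2s\partial_sA\Bigr)=K.\]
Next, the chain rule gives
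\[\Delta[w]=[\Delta w]-2\omega\cdot[\nabla\partial_tw]+[\partial_t^2w]
-\frac2s[\partial_tw],\qquad
\partial_s[\partial_tw]=\omega\cdot[\nabla\partial_tw]-[\partial_t^2w].\]
Since $\Delta w-\partial_t^2w=V\partial_tw-G$ and $[V]=2\partial_sA$,
it follows that
\[\sigma\Delta[w]
=-\sigma[G]-2\sigma\Bigl(\partial_s+\frac1s-\partial_sA\Bigr)[\partial_tw]
=-\sigma[G]-\frac2{s^2}\,\partial_s\bigl(se^{-A}[\partial_tw]\bigr).\]
Both $[w]$ and $[\partial_tw]$ vanish for $s\ge t-t_0$, so the last
term integrates to zero against $dz=s^2\,ds\,d\omega$.  Thus
$\int\sigma\Delta[w]\,dz=-\int\sigma[G]\,dz$.

Finally, $[w]$ is Lipschitz, while $\sigma=O(s^{-1})$, $K=O(s^{-1})$,
and $\partial_s\sigma=-s^{-2}+O(s^{-1})$ as $s\to0$.  Green's identity
outside a shrinking ball therefore yields
\[\int_{\R^3}\bigl(\sigma\Delta[w]-K[w]\bigr)\,dz=-4\pi w(t,x),\]
and \eqref{KS} follows.
\end{proof}

\begin{proposition}\label{prop_pos}
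Suppose that $\Delta V\le0$ in the sense of distributions.  If $G\ge0$,
then $EG\ge0$.
\end{proposition}

\begin{proof}
Let $w=EG$, and consider first the smooth case.  Here
\[\Delta m(z)=\frac12\int_0^1\lambda^2(\Delta V)(x+\lambda z)\,d\lambda\le0.\]
Hence, for each $T>0$, we have $0\le K\le C_T/s$ on $\{0<s\le T\}$,
uniformly in $x$.  By \eqref{KS}, the continuous function
$n(t)=\sup_x\max(-w(t,x),0)$ obeys
\[n(t)\le C_T\int_0^{t-t_0}s\,n(t-s)\,ds\le TC_T\int_{t_0}^tn(\tau)\,d\tau,
\qquad t_0\le t\le t_0+T.\]
Gronwall's inequality gives $n\equiv0$.

In general, let $V_k$ be the mollifications of $V$ by a nonnegative
approximate identity.  They are nonnegative and superharmonic, and they
converge to $V$ uniformly.  Choose nonnegative
$G_k\in C_c^\infty(\{t>t_0\})$ tending to $G$ in
$L^1_{\rm loc}(\R;L^2)$.  The corresponding solutions $w_k$ are
nonnegative by the smooth case, and
\[(\Box+V_k\partial_t)(w_k-w)=G_k-G+(V-V_k)\partial_tw\longrightarrow0
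\quad\text{in } L^1_{\rm loc}(\R;L^2).\]
By \eqref{energy} and an integration in time,
$w_k(t,\cdot)\to w(t,\cdot)$ in $L^2$ for each $t$.  So $w\ge0$.
\end{proof}

From now on $V=\frac a{1+r}$ and $P=\Box+V\partial_t$.  Proposition
\ref{prop_pos} applies because
\[\Delta V=-\frac{2a}{r(1+r)^3}\le0 .\]

\section{An explicit supersolution}\label{sec_super}
Let $\gamma$ and $\kappa$ be as in \eqref{decay}, and put
$\delta=\gamma(p-1)-1$ and $\mu=2-\gamma-\kappa$.  Then
\begin{equation}\label{scaling}
\gamma(p-1)=1+\delta,\qquad \kappa(p-1)=1-\delta .
\end{equation}
The hypotheses $p>2$ and $p>p_c(3+a)$ say, respectively, that
\begin{equation}\label{signs}
\mu=\frac{2(p-2)}{p-1}>0,\qquad
\delta-\kappa=\frac{(2+a)p^2-(4+a)p-2}{2(p-1)}>0 .
\end{equation}

\begin{proposition}\label{prop_super}
Let $p>\max(p_c(3+a),2)$ and $R>0$.  There are a constant $c>0$ and a
smooth function $B$ of $(t,r)\in\R\times[0,\infty)$ such that
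$0\le B\le1$, $B$ is positive exactly when $r<t+R+1$, and
\begin{equation}\label{super}
PB\ge cB^p .
\end{equation}
Moreover, $B\lesssim\la t\ra^{-\gamma}\la t-r\ra^{-\kappa}$ for $t\ge0$.
\end{proposition}

\begin{proof}
Let $\rho=r$ if $\kappa>0$, and let $\rho=1+r$ if $\kappa\le0$.  The
first case is the only one that occurs in the range \eqref{AMWrange}.
Set
\[u=t-r+R+3,\qquad v=u+2\rho,\qquad M=u^{-\kappa}v^{-\gamma}.\]
We work in the cone $\{u\ge2\}$.  There $M\le u^{-2/(p-1)}\le1$, and
$M\approx\la t\ra^{-\gamma}\la t-r\ra^{-\kappa}$ for $t\ge0$.  We first
find $W$, smooth in $(t,r)$ on this cone, with
\begin{equation}\label{W}
0<W\le M,\qquad \partial_v(v^\gamma W)\ge0,\qquad PW\ge cM^p,
\end{equation}
and we then cut it off.

On radial functions,
\begin{equation}\label{PQ}
P=Q+\Bigl(V-\frac a\rho\Bigr)\partial_t
+\Bigl(\frac2\rho-\frac2r\Bigr)\partial_r,\qquad
Q=\partial_t^2-\partial_r^2-\frac2\rho\partial_r+\frac a\rho\partial_t .
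\end{equation}
As $\partial_t=\partial_u+\partial_v$ and
$\partial_r=\partial_v-\partial_u$, we have
$\frac\rho2Q=(v-u)\partial_u\partial_v+\gamma\partial_u-(2-\gamma)\partial_v$.
Consequently, for all real $\alpha$ and $\beta$,
\begin{equation}\label{monomial}
\frac\rho2\,Q(u^{-\alpha}v^{-\beta})
=\Bigl(\frac{\alpha(\beta-\gamma)}{u}
+\frac{\beta(2-\gamma-\alpha)}{v}\Bigr)u^{-\alpha}v^{-\beta}.
\end{equation}

\smallskip\noindent\emph{The case $\kappa>0$.}
Here $\delta>\kappa>0$ by \eqref{signs}.  Take
\[W=M-\theta N,\qquad N=\Bigl(\frac uv\Bigr)^\delta M,\qquad
\theta=\frac{\gamma\mu}{(\gamma+\delta)(\mu+\delta)}\in(0,1).\]
The first two properties in \eqref{W} can be read off from
$W=M\,(1-\theta(u/v)^\delta)$.  Both factors in this product are
positive and nonincreasing in $t$, so $\partial_tW\le0$.  Since
$\rho=r$ and $V\le a/r$, \eqref{PQ} gives $PW\ge QW$.  Applying
\eqref{monomial} with $(\alpha,\beta)=(\kappa,\gamma)$ and
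$(\kappa-\delta,\gamma+\delta)$, we get
\[\frac\rho2\,QW=\gamma\mu\,\frac{M-N}{v}
+\theta\delta(\delta-\kappa)\frac Nu
\ge\theta\delta(\delta-\kappa)\frac Nu .\]
Now $2\rho\le v$, and $N/(uv)=M^p$ by \eqref{scaling}.  Thus \eqref{W}
holds with $c=4\theta\delta(\delta-\kappa)$.

\smallskip\noindent\emph{The case $\kappa\le0$.}
Take $W=M$.  Then $V=a/\rho$ and
$\partial_rW=(\frac\kappa u-\frac\gamma v)M\le0$, so \eqref{PQ} again
gives $PW\ge QW$.  Since
$M^{p-1}=(u/v)^{-\kappa(p-1)}v^{-2}\le v^{-2}$, \eqref{monomial} shows
that
\[QW=\frac{2\gamma\mu}{\rho v}M\ge\frac{4\gamma\mu}{v^2}M\ge4\gamma\mu M^p .\]
Thus \eqref{W} holds with $c=4\gamma\mu$.

\smallskip\noindent\emph{The cutoff.}
Let $\chi:\R\to[0,1]$ be smooth, nondecreasing, and positive exactly on
$(2,\infty)$.  Set $B=\chi(u)W$, extended by zero to $\{u<2\}$.  Then
\[PB=\chi(u)PW
+2\chi'(u)\Bigl(2\partial_vW+\Bigl(\frac1r+\frac V2\Bigr)W\Bigr).\]
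The last term is nonnegative.  Indeed,
$2\partial_vW\ge-\frac{2\gamma}vW$ by \eqref{W}, while $v\ge2(1+r)$ on
the cone, so that
\[\frac1r+\frac V2\ge\frac{\gamma}{1+r}\ge\frac{2\gamma}v .\]
Hence $PB\ge c\chi(u)M^p\ge cB^p$.  The other assertions follow from
$0<W\le M$.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}
Choose $R$ so that the data are supported in $\{r\le R\}$, and let $B$
be given by Proposition \ref{prop_super}.  Let $X$ be the Banach space
of measurable functions on $\R_+\times\R^3$ for which
\[\|f\|_X=\inf\{C\ge0:\ |f|\le CB\ \text{ a.e.}\}\]
is finite.  Forcing terms are defined for $t\ge0$ and are extended by
zero to $t<0$.

The only estimate that we need is
\begin{equation}\label{key}
|G|\le B^p\quad\Longrightarrow\quad\|EG\|_X\le c^{-1}.
\end{equation}
To prove it, note that $B\in C^2(\R;H^2)$ vanishes for $t\le-R-1$, so
$B=E(PB)$ by uniqueness.  By \eqref{super} we have $PB\pm cG\ge0$, and
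Proposition \ref{prop_pos} gives $B\pm cEG\ge0$.

Let $w_{\rm lin}$ solve $Pw_{\rm lin}=0$ with Cauchy data
$(w_{(0)},w_{(1)})$.  We iterate according to
\begin{equation}\label{iteration}
w_0=0,\qquad w_{j+1}=\varepsilon w_{\rm lin}+E\bigl(F_p(w_j)\bigr).
\end{equation}

\subsection{Boundedness}
For $t\ge0$ put $h=\zeta(t)(w_{(0)}+tw_{(1)})$, where
$\zeta\in C_c^\infty(\R)$ equals $1$ near $0$.  Then
$w_{\rm lin}=h-E(\mathbf 1_{t>0}Ph)$.  The functions $h$ and
$\mathbf 1_{t>0}Ph$ are bounded and are supported in a compact subset
of $\{t\ge0,\ r\le R\}$, on which $B$ has a positive lower bound.  By
\eqref{key}, $C_0=\|w_{\rm lin}\|_X$ is finite.

We claim that if $\varepsilon$ is small, then
\begin{equation}\label{bdd}
\|w_j\|_X\le2C_0\varepsilon\quad\text{for all } j .
\end{equation}
Suppose this holds for some $j$.  Since $B\le1$, \eqref{Fp} applies and
gives $|F_p(w_j)|\lesssim\varepsilon^pB^p$.  So \eqref{key} yields
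\[\|w_{j+1}\|_X\le C_0\varepsilon+C(2C_0\varepsilon)^p\le2C_0\varepsilon,\]
which closes the induction.

\subsection{Convergence}
By \eqref{Fp} and \eqref{bdd},
\[|F_p(w_j)-F_p(w_{j-1})|\lesssim\varepsilon^{p-1}\|w_j-w_{j-1}\|_X\,B^p .\]
For small $\varepsilon$, \eqref{key} then gives
$\|w_{j+1}-w_j\|_X\le\frac12\|w_j-w_{j-1}\|_X$.  The iterates therefore
converge in $X$ to some $w$ with $|w|\le2C_0\varepsilon B$, which
implies \eqref{decay}.  The same Lipschitz bound lets us pass to the
limit in \eqref{iteration}.  Thus
$w=\varepsilon w_{\rm lin}+E(F_p(w))$ is a global solution of
\eqref{main_equation} in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$.

\subsection{Regularity}
Since $V$ and $\nabla V$ are bounded and $|\nabla^2V|\lesssim1/r$,
Hardy's inequality shows that multiplication by $V$ is bounded on $H^k$
for $k=1,2$.  The damping is thus a bounded perturbation of the free
wave equation on $H^{k+1}\times H^k$.  Hence $w\in CH^{k+1}\cap C^1H^k$
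as soon as $F_p(w)\in L^1_{\rm loc}H^k$.

We have $|F_p(w)|\lesssim|w|$ and $|\nabla F_p(w)|\lesssim|\nabla w|$,
so the case $k=1$ gives $w\in CH^2$.  Then
$|\nabla^2F_p(w)|\lesssim|\nabla^2w|+|\nabla w|^2$ and the embedding
$H^1\subset L^4$ allow us to take $k=2$.  This completes the proof.
\qed

\end{document}
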